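# Removing the square root in Gamma and normal approximation on product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decreusefond and Halconruy proved Malliavin–Stein bounds for normal and Gamma approximation of functionals of independent variables. We prove a second-order bound for both targets. For degenerate $U$-statistics of every order, with only four moments, our Gamma bound is the square of the best known one, due to Döbler and Peccati, and its exponent is optimal. We also find the exact rate of Gamma approximation in every Wiener chaos, which was known only in the second. This rate holds in total variation when the number of degrees of freedom exceeds four.

## 1. Introduction

### 1.1 Notation

Let $X_1,\dots,X_n$ be independent, with values in arbitrary measurable spaces. Following [DH], put
$$D_aF=F-\mathbb E[F\mid X_b,\ b\ne a],\qquad L=-\sum_aD_a .$$
The eigenspace $\mathcal C_d=\ker(L+d)$ consists of the completely degenerate, not necessarily symmetric, $U$-statistics $W=\sum_{|J|=d}W_J$. Let $\pi_d$ be the orthogonal projection onto $\mathcal C_d$. Let $\nabla_aF$ be the increment of $F$ when $X_a$ is replaced by an independent copy. Define
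$$\mathcal L(W)=\sum_a\mathbb E(\nabla_aW)^4,\qquad \rho^2=\max_a\mathbb E(D_aW)^2,\qquad b_4=\max_{J:\,W_J\neq0}\frac{\mathbb EW_J^4}{(\mathbb EW_J^2)^2}.$$
The quantity $\mathcal L(W)$ lies between $\sum_a\mathbb E(D_aW)^4$ and $16$ times that sum.

Let $\mathcal N$ be standard normal. For $\nu>0$ let $Z_\nu=2G-\nu$, where $G$ is Gamma distributed with shape $\nu/2$ and rate $1$. If $\mathbb EW^2=2\nu$, set
$$\Delta=\Delta(W)=\mathbb EW^4-12\,\mathbb EW^3-12\nu^2+48\nu ,$$
so that $\Delta(Z_\nu)=0$. For centered variables we use the Zolotarev distance
$$\zeta_2(F,Z)=\sup\{|\mathbb Eh(F)-\mathbb Eh(Z)|:\ h\in C^2,\ \|h''\|_\infty\le1\}.$$
The distance $d_2$ of [DH, DP2] also requires $\|h'\|_\infty\le1$, so $d_2\le\zeta_2$. The Wasserstein, Kolmogorov and total variation distances are $d_1$, $d_K$ and $d_{TV}$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, $\nu$ and any fixed auxiliary exponents. They do not depend on $n$ or on the laws of the $X_a$.

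### 1.2 Known results

Theorems 5.9, 5.10 and 5.12 of [DH] bound the distance to a normal or Gamma law by two terms. One is linear in the error of a Stein kernel, and the other is cubic in the gradient.

Their Gamma application [DH, Theorem 5.13] concerns $W=\sum_{a\ne b}c_{ab}X_aX_b$. Here $c$ is a symmetric matrix with zero diagonal and $\sum c_{ab}^2=\nu$, and the $X_a$ are centered, with unit variance and $\mathbb EX_a^4\le m_4$. It states that
$$d_2(W,Z_\nu)^2\lesssim m_4^2\,\mathcal Q(c),\qquad \mathcal Q(c)=\sum_{a,b}c_{ab}^4+\sum_a\Big(\sum_bc_{ab}^2\Big)^2+\|c-c^2\|_{HS}^2. \tag{1.1}$$

To my knowledge, the best available results are the following.

* **Gamma target.** For $W\in\mathcal C_d$, Döbler and Peccati [DP2] proved
$$d_2(W,Z_\nu)\lesssim\sqrt{|\Delta|+b_4\rho^2}. \tag{1.2}$$
They expected this to be the best estimate of its type obtainable by Stein's method. On Poisson chaos the bound is $\sqrt{|\Delta|+\mathcal J_4}$, where $\mathcal J_4(F)=\int\mathbb E(D_z^+F)^4\mu(dz)$, $D^+$ is the add-one operator and $\mu$ is the intensity. It is due to [DP3], and to Milesis and Zheng [MZ] under minimal assumptions.
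* **Normal target.** The bound $\sqrt{|\mathbb EW^4-3|}+\rho$ holds in $d_1$ and $d_K$ [DP1, D1, D2]. On Wiener chaos the exact rate is $|\mathbb EW^3|+|\mathbb EW^4-3|$ [BBNP, NP3].
* **Gamma target on Wiener chaos.** Convergence is equivalent to $\Delta\to0$ [NP1]. For general $d$, [DP2] gives the rates $\Delta^{1/2}$ in $d_1$ and $\Delta^{1/(4d+2)}$ in $d_{TV}$. Azmoodeh, Eichelsbacher and Knichel [AEK] asked for the optimal rate and found it in $d_2$ for $d=2$.

### 1.3 New results

**Theorem 1.** Let $d\ge1$ and $W\in\mathcal C_d\cap L^4$.

**(a)** If $\mathbb EW^2=2\nu$, put $Z=Z_\nu$ and $\mathcal M=|\Delta|+\mathcal L(W)$. Then
$$\zeta_2(W,Z_\nu)+|\mathbb EW^3-8\nu|\ \lesssim\ \mathcal M\ \lesssim\ |\Delta|+b_4\rho^2 .$$

**(b)** If $\mathbb EW^2=1$, put $Z=\mathcal N$ and $\mathcal M=|\mathbb EW^3|+|\mathbb EW^4-3|+\rho^2$. Then $\zeta_2(W,\mathcal N)\lesssim\mathcal M$.

**(c)** In both cases, every centered square-integrable functional $F$ of $X_1,\dots,X_n$ satisfies
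$$\zeta_2(F,Z)\lesssim\mathcal M+\mathbb E(F-W)^2+|\mathbb EF^2-\mathbb EZ^2|+\Big\|\sum_{k\ge2d}\pi_kF\Big\|_2 .$$

Part (a) squares the bound (1.2), under the same hypotheses and in a stronger distance. The theorem extends to countable products: condition on the first $n$ coordinates, rescale, and let $n\to\infty$.

**Corollary 2.**

1. In the setting of (1.1), $\zeta_2(W,Z_\nu)\lesssim m_4^2\mathcal Q(c)$. So (1.1) holds without the square on its left side.
2. In Theorem 1(a), $d_1(W,Z_\nu)\lesssim\sqrt{\mathcal M}$. So (1.2) holds in Wasserstein distance.
3. If $F\in L^4$ lies in the $d$-th Poisson chaos and $\mathbb EF^2=2\nu$, then $\zeta_2(F,Z_\nu)\lesssim|\Delta(F)|+\mathcal J_4(F)$.

**Theorem 3.** Let $F$ lie in the $d$-th Wiener chaos, with $\mathbb EF^2=2\nu$ and cumulants $\kappa_j$.

**(a)** $\zeta_2(F,Z_\nu)\asymp d_2(F,Z_\nu)\asymp\Delta\asymp\max(|\kappa_3-8\nu|,|\kappa_4-48\nu|)$.

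**(b)** If $\nu>4$, then $d_{TV}(F,Z_\nu)\asymp d_K(F,Z_\nu)\asymp\Delta$.

**(c)** If $\nu\le4$, then $d_{TV}(F,Z_\nu)\lesssim\Delta^\alpha$ for every $0<\alpha<\nu/4$. For $\nu\in\{1,2,3,4\}$ this fails for every $\alpha>\nu/4$, already when $d=2$.

I do not settle the endpoint $\alpha=\nu/4$, and the constants are not explicit. Section 8 shows that the exponents in Theorem 1(a), (b) and Corollary 2(2) are optimal.

### 1.4 Method

The proof has two parts. First, each Hoeffding component of the Stein-kernel error is almost orthogonal to all smooth functions of $W$, apart from one term given by the third moment. This yields a bound that is quadratic in that error (Section 3).

Second, a rigidity theorem shows that $W+\nu$ is close to a sum of $\nu$ squares (Section 5). It controls the third moment, and also the jumps of $W$ near the endpoint $-\nu$.

The identities of Section 2 are known, and follow the spectral method of [Le, ACP, DP3]. Resolvents of the target generator were used by Mansanarez, Poly and Swan [MPS] for Gaussian Edgeworth expansions in the diffusion setting. Exchangeability is used to cancel a cubic remainder in [FK]. The role of symmetry in $1/n$ chi-square rates appears in [GPR].

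## 2. Spectral identities

We treat both targets together. Put $\tau(x)=\sigma^2+\beta x$, where $(\sigma^2,\beta)=(1,0)$ if $Z=\mathcal N$ and $(\sigma^2,\beta)=(2\nu,2)$ if $Z=Z_\nu$. In the normal case write $\Delta=\mathbb EW^4-3$.

Let $W\in\mathcal C_d\cap L^4$ and $\xi_a=\nabla_aW$. Write $\mathbb E'$ for expectation over the independent copies. Then $\sum_a\mathbb E'\xi_a=-dW$. Since $\pi_k(W^2)=0$ for $k>2d$,
$$\Gamma:=\tfrac12\sum_a\mathbb E'\xi_a^2=\tfrac12(L+2d)W^2=d\sum_{k<2d}\Big(1-\frac k{2d}\Big)\pi_k(W^2). \tag{2.1}$$
The pair $(W,W+\xi_a)$ is exchangeable, so
$$d\,\mathbb E[W\varphi(W)]=\tfrac12\sum_a\mathbb E\big[\xi_a\big(\varphi(W+\xi_a)-\varphi(W)\big)\big]. \tag{2.2}$$
Take $\varphi(x)=x^3$ and use $y^3-x^3=\frac32(y-x)(x^2+y^2)-\frac12(y-x)^3$. Together with (2.1), this gives
$$\mathcal L(W)=12\,\mathbb E[W^2\Gamma]-4d\,\mathbb EW^4\le8d\,\mathbb EW^4. \tag{2.3}$$

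Now assume $\mathbb EW^2=\sigma^2$, and set
$$R=\Gamma/d-\tau(W),\qquad V=W^2-2\beta W-\sigma^2 .$$
By (2.1), $R=\sum_{0<k<2d}(1-\frac k{2d})\pi_kV$. Since $\mathbb EZ^3=2\beta\sigma^2$ and $\Gamma\ge0$,
$$2\,\mathbb E[RW]=\mathbb EW^3-\mathbb EZ^3,\qquad \tau(W)_-\le|R|, \tag{2.4}$$
where $\tau_-$ is the negative part. Expanding $\mathbb E[RV]$ with (2.3) gives
$$\mathbb ER^2\le\sum_{0<k<2d}\Big(1-\frac k{2d}\Big)\|\pi_kV\|_2^2=\mathbb E[RV]=\frac\Delta3+\frac{\mathcal L(W)}{12d}. \tag{2.5}$$

## 3. A second-order Stein bound

Let $I=\{\tau>0\}$ and $\mathcal A_mv=\tau v''+(m\beta-x)v'$. Then
$$(\mathcal A_mv)'=(\mathcal A_{m+1}-1)v'.$$
Let $\omega(x)=(1+|x|)^\ell$. We take $\ell=0$, except in Section 7.1, where $\ell=3$.

**Lemma 3.1.** Fix $m\in\{1,2\}$ and $c>0$. If $\psi\in C(I)$ and $|\psi|\le\omega$, there is $v\in C^2(I)$ with
$$(\mathcal A_m-c)v=\psi,\qquad |v|+(1+|x|)|v'|+\tau|v''|\lesssim_c\omega .$$

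*Proof.* The operator $\mathcal A_m$ generates either the Ornstein–Uhlenbeck process or, in the variable $x+\nu$, a squared radial Ornstein–Uhlenbeck process of dimension $\nu+2m>2$. Its transition laws are normal or scaled noncentral chi-square. Hence its semigroup satisfies $P_t\omega\lesssim\omega$ uniformly in $t$.

The resolvent $v=-\int_0^\infty e^{-ct}P_t\psi\,dt$ therefore satisfies $|v|\lesssim\omega$. It is a $C^2$ solution by the Green function formula for one-dimensional diffusions [BS, Ch. II].

Let $\mathsf p$ be the invariant density. It is proportional to $e^{-x^2/2}$ or to $(x+\nu)^{\nu/2+m-1}e^{-x/2}$, and
$$(\tau\mathsf pv')'=(\psi+cv)\mathsf p .$$
So $\tau\mathsf pv'$ has a limit at each end of $I$. Both limits vanish, since otherwise $v$ would be unbounded near $-\nu$ or would grow exponentially.

Integrate from the left end when $x\le0$, and from the right end when $x>0$. This gives $(1+|x|)|v'|\lesssim\omega$. The equation then bounds $\tau v''$. ∎

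By (2.4), we need to solve the Stein equations only approximately outside $I$. In the next lemma, derivatives beyond the first are taken away from the point $-\nu$, and are set to $0$ there.

**Lemma 3.2.**

(i) Let $h\in C^2(\mathbb R)$ with $|h''|\le\omega$. There are $c\in\mathbb R$ and $\varphi\in C^1(\mathbb R)$, with $g=\varphi'$ locally Lipschitz, such that
$$h-\mathbb Eh(Z)=\tau g-x\varphi+cx+O(\omega\tau_-^2),\qquad |g|+|g'|+|\tau g''|\lesssim\omega .$$

(ii) Let $g$ be locally Lipschitz on $\mathbb R$ and $C^1$ on $I$, with $|g'|\le\omega$. Let $s=k/d$ with $0<k<2d$. There are constants $c_0,c_1$ and $u\in C^1(\mathbb R)$, with $u'$ locally Lipschitz and $|c_1|+|u'(0)|\lesssim1$, such that
$$(\mathcal A_0+s)u=g+c_0+c_1x+O(\omega\tau_-),\qquad |u''|+|\tau u'''|\lesssim\omega .$$

*Proof.* (i) Solve $(\mathcal A_2-2)g=h''$ on $I$ by Lemma 3.1. In the Gamma case, extend $g$ by the constant $g(-\nu+)$. Let $\varphi$ be a primitive of $g$, and put $\tilde h=\tau g-x\varphi$.

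Then $\tilde h''=h''$ on $I$, and integration by parts gives $\mathbb E\tilde h(Z)=0$. This proves the identity on $I$. Since $\tau g'\to0$ at $-\nu$, the function $\tilde h$ is $C^1$ there. To the left of $-\nu$ we have $\tilde h''=-2g(-\nu)=O(1)$. Taylor's formula at $-\nu$ gives the error term.

(ii) On $I$, solve successively
$$(\mathcal A_1-1)w=g',\qquad(\mathcal A_2-2+s)v=-sw'.$$
Put $w_1(x)=\int_0^xv$ and $u(x)=\int_0^x(w+w_1)$. Then
$$\big((\mathcal A_0+s)u\big)'=g'+\big[sw+(\mathcal A_1-1+s)w_1\big].$$
The bracket has derivative $sw'+(\mathcal A_2-2+s)v=0$. So it is a constant $c_1$, and evaluation at $0$ gives $c_1=O(1)$. The bounds on $u$ follow from $u''=w'+v$ and Lemma 3.1.

In the Gamma case, continue $u$ by its tangent line at $-\nu$. The error in the equation vanishes at $-\nu$, because $\tau u''\to0$. To the left of $-\nu$ its derivative is $(s-1)u'(-\nu)-g'-c_1=O(\omega)$. ∎

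With the convention $0/0=0$, define
$$\Theta=\sum_a\mathbb E\,\frac{\xi_a^4}{|\tau(W)|+|\xi_a|}.$$

**Proposition 3.3.** Let $W\in\mathcal C_d\cap L^4$ with $\mathbb EW^2=\sigma^2$. Let $B\in\bigoplus_{0<k<2d}\mathcal C_k$, and let $g$ be $1$-Lipschitz on $\mathbb R$ and $C^1$ on $I$. Then
$$|\mathbb E[Bg(W)]|\lesssim|\mathbb E[BW]|+\|B\|_2\,(\mathbb ER^2+\Theta)^{1/2}. \tag{3.1}$$
Moreover,
$$\zeta_2(W,Z)\lesssim|\mathbb EW^3-\mathbb EZ^3|+\mathbb ER^2+\Theta. \tag{3.2}$$

*Proof.* Put $r(x,\xi)=|\xi|^3/(|\tau(x)|+|\xi|)$. The functions of Lemma 3.2 satisfy
$$u(x+\xi)-u(x)=\xi u'(x)+\tfrac12\xi^2u''(x)+O(r(x,\xi)), \tag{3.3}$$
$$\varphi(x+\xi)-\varphi(x)=\tfrac12\xi\big(\varphi'(x)+\varphi'(x+\xi)\big)+O(r(x,\xi)). \tag{3.4}$$
Indeed, both errors are always $O(\xi^2)$. If $0<|\xi|\le|\tau(x)|/4$, then $|\tau|\ge|\tau(x)|/2$ between $x$ and $x+\xi$, so both errors are $O(|\xi|^3/|\tau(x)|)$.

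Let $T=\sum_a\mathbb E'r(W,\xi_a)$. If $|R|\ge|\tau(W)|$, then $T\le2\Gamma\le4d|R|$. Otherwise $2\Gamma\le4d|\tau(W)|$, and Cauchy–Schwarz gives
$$T^2\le2\Gamma\sum_a\mathbb E'\frac{\xi_a^4}{(|\tau(W)|+|\xi_a|)^2}\le4d\sum_a\mathbb E'\frac{\xi_a^4}{|\tau(W)|+|\xi_a|}.$$
Hence $\mathbb ET^2\lesssim\mathbb ER^2+\Theta$.

Fix $0<k<2d$, and take $u$ from Lemma 3.2(ii). By (3.3) and (2.4),
$$\begin{aligned}\tfrac1d(L+k)\,u(W)&=(\tau(W)+R)u''(W)-Wu'(W)+su(W)+O(T)\\&=g(W)+c_0+c_1W+O(|R|+T).\end{aligned}$$
We have $u(W)\in L^2$ and $L$ is self-adjoint, so the left side is orthogonal to $\pi_kB$. Multiply by $\pi_kB$, take expectations, and sum over $k$. This proves (3.1).

Now let $\|h''\|_\infty\le1$, and take $\varphi,g$ from Lemma 3.2(i). By (2.2), (3.4) and exchangeability,
$$\mathbb E[W\varphi(W)]=\mathbb E[g(W)\Gamma]/d+O(\Theta).$$
With (2.4), this gives
$$\mathbb Eh(W)-\mathbb Eh(Z)=-\mathbb E[Rg(W)]+O(\mathbb ER^2+\Theta).$$
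Apply (3.1) with $B=R$, and use (2.4) again. ∎

## 4. Kernels

Let $X_a$ have law $\mu_a$ on $\Omega_a$. Let $\Omega$ be the disjoint union of the blocks $\Omega_a$, with the finite measure $\mu=\sum_a\mu_a$. Integrals and kernel norms below are taken with respect to powers of $\mu$.

Let $O_m\subset\Omega^m$ be the set of tuples whose coordinates lie in distinct blocks. Let $\mathcal K_m\subset L^2(\mu^m)$ consist of the symmetric functions that are supported on $O_m$ and have zero integral over every block in each variable. The Hoeffding decomposition says that
$$J_m(f)=\sum_{a_1,\dots,a_m\ \mathrm{distinct}}f(X_{a_1},\dots,X_{a_m})$$
maps $\mathcal K_m$ onto $\mathcal C_m$, with $\mathbb EJ_m(f)^2=m!\|f\|^2$.

Write $S$ for symmetrization and $\Pi_m$ for the orthogonal projection onto $\mathcal K_m$. With $z\in\Omega^t$ and $w\in\Omega^r$, define
$$(f\star_r^tf)(z,u,v)=\int f(z,u,w)f(z,v,w)\,dw,\qquad f\otimes_rf=f\star_r^0f,$$
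$$\Lambda_t(f)=\int\Big(\int f(z,y)^2\,dy\Big)^2dz .$$
Cauchy–Schwarz gives $\|f\star_r^tf\|^2\le\Lambda_t(f)$. The next lemma parallels known facts on Poisson space; see [MZ].

**Lemma 4.1.** Let $f\in\mathcal K_m\cap L^4$ and $G=J_m(f)$, with $1\le m\le d$. Then $\pi_k(G^2)=J_k(\phi_k)$, where
$$\phi_k=\sum_{\substack{2r+t=2m-k\\ r+t\le m}}\frac{m!^2}{r!\,t!\,(m-r-t)!^2}\ \Pi_k(f\star_r^tf). \tag{4.1}$$
Furthermore,
$$\mathcal L(G)\asymp\sum_{t=1}^m\Lambda_t(f), \tag{4.2}$$
$$\|\Pi_{2m-2r}(f\otimes_rf)-S(f\otimes_rf)\|^2\lesssim\sum_a\big(\mathbb E(D_aG)^2\big)^2\le\mathcal L(G). \tag{4.3}$$
Consequently $\|\phi_k\|^2\lesssim\mathcal L(G)$ for odd $k$, and
$$\Big\|\phi_{2m-2r}-r!\binom mr^2S(f\otimes_rf)\Big\|^2\lesssim\mathcal L(G). \tag{4.4}$$

*Proof.* For $\psi\in\mathcal K_k$, expand $\mathbb E[J_m(f)^2J_k(\psi)]$. A term vanishes if some index occurs only once. In any other term, $t$ indices occur in all three kernels and $r$ occur only in the two copies of $f$. Each copy of $f$ shares its remaining $m-r-t$ indices with $\psi$.

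There are $k!\,m!^2/(r!\,t!\,(m-r-t)!^2)$ such patterns. Any two indices occur together in some kernel, so the supports force them to be distinct. Each pattern therefore contributes $\langle f\star_r^tf,\psi\rangle$. This proves (4.1).

It follows from (4.1) that $\mathbb EJ_m(f)^4\lesssim\sum_{t=0}^m\Lambda_t(f)$. Apply this, conditionally on $X_a$, to $D_aG=mJ_{m-1}(f(X_a,\cdot))$, and sum over $a$. This gives the upper bound on $\mathcal L(G)$ in (4.2).

Conversely, for distinct $a_1,\dots,a_t$,
$$D_{a_1}\cdots D_{a_t}G=\frac{m!}{(m-t)!}J_{m-t}\big(f(X_{a_1},\dots,X_{a_t},\cdot)\big).$$
Conditional Jensen gives $\Lambda_t(f)\lesssim\sum_{a_1,\dots,a_t}\mathbb E(D_{a_1}\cdots D_{a_t}G)^4$. Each $D_a$ preserves $\mathcal C_m\cap L^4$, and on this space (2.3) gives $\sum_a\mathbb E(D_aH)^4\le8m\,\mathbb EH^4$. Using this $t-1$ times yields $\Lambda_t(f)\lesssim\mathcal L(G)$.

The kernel $f\otimes_rf$ has zero block integrals, so its projection is $\mathbf 1_{O_{2m-2r}}S(f\otimes_rf)$. Outside $O_{2m-2r}$, the value $(f\otimes_rf)(u,v)$ vanishes unless some $u_i$ and $v_j$ lie in the same block. By Cauchy–Schwarz, this part has squared norm at most
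$$m^2\sum_a\Big(\int_{\Omega_a\times\Omega^{m-1}}f^2\Big)^2\lesssim\sum_a\big(\mathbb E(D_aG)^2\big)^2.$$
This proves (4.3). The last assertions follow from (4.1)–(4.3). ∎

If $W=J_d(f)\in L^4$, then $f\in L^4$, since each $W_J$ is a conditional expectation of $W$. For $t\ge1$, the inequalities of Minkowski and Jensen give
$$\Lambda_t(f)\asymp\sum_{|K|=t}\mathbb E\Big(\sum_{J\supset K}\mathbb E[W_J^2\mid X_K]\Big)^2\le b_4\sum_{|K|=t}\Big(\sum_{J\supset K}\mathbb EW_J^2\Big)^2\le b_4\rho^2\binom dt\mathbb EW^2 .$$
Thus, when $\mathbb EW^2=\sigma^2$,
$$\mathcal L(W)\lesssim b_4\rho^2. \tag{4.5}$$

## 5. Rigidity near the Gamma law

Throughout this section, $W=J_d(f)\in L^4$, $\mathbb EW^2=2\nu$ and $\varepsilon^2=|\Delta|+\mathcal L(W)$.

**Lemma 5.1.** Let $1\le m<d$, and write $f_x=f(x,\cdot)$ for $x\in\Omega^m$. Let $B,B'$ be bounded self-adjoint operators on $L^2(\mu^{d-m})$. Put $K(x,y)=\langle f_x,Bf_y\rangle$ and $K'(x,y)=\langle f_x,B'f_y\rangle$. Then
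$$\Big|\binom{2m}m\langle SK,SK'\rangle-2\langle K,K'\rangle\Big|\le\|B\|_{op}\|B'\|_{op}\sum_{j=1}^{m-1}\binom mj^2\|f\otimes_jf\|^2 .$$

*Proof.* Both kernels are symmetric within $x$, within $y$, and under $x\leftrightarrow y$. Hence $\binom{2m}m\langle K,SK'\rangle=\sum_{j=0}^m\binom mj^2\Xi_j$, where
$$\Xi_j=\int K(x_1x_2,\,y_1y_2)\,K'(x_1y_2,\,y_1x_2),$$
with $x_1,y_1\in\Omega^j$ and $x_2,y_2\in\Omega^{m-j}$. We have $\Xi_0=\Xi_m=\langle K,K'\rangle$.

Put $H(x_2,y_2)=\int f_{x_1x_2}\otimes f_{x_1y_2}\,dx_1$. This is $f\otimes_jf$ with its variables reordered, and
$$\Xi_j=\int\big\langle H(x_2,y_2),\,(B\otimes B')H(y_2,x_2)\big\rangle\,dx_2\,dy_2 .$$
Cauchy–Schwarz finishes the proof. ∎

**Theorem 5.2.** There is $\varepsilon_0=\varepsilon_0(d,\nu)\in(0,1]$ with the following property. If $\varepsilon\le\varepsilon_0$, then $d=2p$ is even, $\nu$ is an integer, and:

(i) $|\mathbb EW^3-8\nu|\lesssim\varepsilon^2$;

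(ii) there are $Y_1,\dots,Y_\nu\in\mathcal C_p\cap L^4$ with $\mathcal L(Y_i)\lesssim\varepsilon^2$ and $\big\|W+\nu-\sum_iY_i^2\big\|_2\lesssim\varepsilon$.

*Proof.* **Step 1: contractions.** By (2.5), $\|\pi_kV\|_2\lesssim\varepsilon$ for $0<k<2d$. The kernel of $\pi_kV$ is $\phi_k$ if $k\ne d$, and $\phi_d-4f$ if $k=d$. If $d$ is odd, Lemma 4.1 gives $\|f\|\lesssim\varepsilon$, which is impossible for small $\varepsilon_0$. So $d=2p$.

By (4.4), $\|S(f\otimes_{d-m}f)\|\lesssim\varepsilon$ for $1\le m<p$. Apply Lemma 5.1 with $B=B'=\mathrm{Id}$. Since $\|f\otimes_{d-m}f\|=\|f\otimes_mf\|$, it gives
$$\|f\otimes_mf\|^2\lesssim\varepsilon^2+\sum_{1\le j<m}\|f\otimes_jf\|^2 .$$
By induction on $m$, and by (4.2),
$$\|f\otimes_mf\|\lesssim\varepsilon\quad(1\le m<p),\qquad\|f\star_r^tf\|\lesssim\varepsilon\quad(t\ge1). \tag{5.1}$$

**Step 2: the spectrum.** Put $\theta=2/\binom{2p}p$. Let $A$ be the self-adjoint Hilbert–Schmidt operator on $L^2(\mu^p)$ with kernel $(p!/\theta)f$, and let $\lambda_i$ be its eigenvalues. We identify such operators with their kernels. The variance condition and (4.4) with $r=p$ give
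$$\theta\operatorname{tr}A^2=\nu,\qquad\|\mathcal E\|\lesssim\varepsilon,\quad\text{where }\mathcal E=S(A^2)-\theta A. \tag{5.2}$$
Let $\psi,\chi$ be functions that are $O(1)$ on the spectrum of $A$. Lemma 5.1 with $m=p$, together with (5.1), gives
$$\big\langle S(A^2\psi(A)),\,S(A^2\chi(A))\big\rangle=\theta\operatorname{tr}\big(A^4\psi(A)\chi(A)\big)+O(\varepsilon^2). \tag{5.3}$$

Take $\psi(x)=\operatorname{sgn}(x)(x-1)$ and $K=A^2\psi(A)$. Let $Q=\sum_i|\lambda_i|^3(\lambda_i-1)^2$. Since $SA=A$, (5.3) with $\chi=1$ yields
$$\langle\mathcal E,SK\rangle=\theta Q+O(\varepsilon^2).$$
Also $\|SK\|^2\le\|K\|^2\le\|A\|_{op}Q$. Thus $Q\lesssim\varepsilon\sqrt Q+\varepsilon^2$, and so $Q\lesssim\varepsilon^2$.

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues larger than $1/2$. Then $N\lesssim1$, and
$$\sum_{i\le N}(\lambda_i-1)^2+\sum_{i>N}|\lambda_i|^3\lesssim\varepsilon^2. \tag{5.4}$$
Put $\delta=\sum_{i\le N}(\lambda_i-1)=O(\varepsilon)$. By (5.4),
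$$\operatorname{tr}A^3=N+3\delta+O(\varepsilon^2),\qquad\operatorname{tr}A^4=N+4\delta+O(\varepsilon^2).$$
On the other hand, (5.2) and (5.3) with $\psi=\chi=1$ give
$$\|\mathcal E\|^2=\theta\big(\operatorname{tr}A^4-2\operatorname{tr}A^3+\nu\big)+O(\varepsilon^2).$$
Therefore $\nu=N+2\delta+O(\varepsilon^2)$.

In particular $|\nu-N|\lesssim\varepsilon$. As $\nu$ is fixed and $N$ is an integer, a small enough $\varepsilon_0$ forces $N=\nu$. The same equation now gives $\delta=O(\varepsilon^2)$, and hence
$$\operatorname{tr}A^3=\nu+O(\varepsilon^2). \tag{5.5}$$

**Step 3: the third moment.** We have $\mathbb EW^3=d!\langle\phi_d,f\rangle$. In (4.1), the term with $t=0$ contributes exactly $8\operatorname{tr}A^3$. The other terms are multiples of $\langle f\star_r^tf,f\rangle$ with $t\ge1$ and $2r+t=d$, so $r<p$.

By (5.2), $\|f-S(A^2)/p!\|\lesssim\varepsilon$. In view of (5.1) and (5.5), part (i) will follow from
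$$\langle f\star_r^tf,\,S(f\otimes_pf)\rangle=O(\varepsilon^2).$$
This inner product is an average of integrals
$$\int f(z_1,z_2,u_1,u_2,w)\,f(z_1,z_2,v_1,v_2,w)\,f(z_1,u_1,v_1,y)\,f(z_2,u_2,v_2,y).$$
Writing $|\cdot|$ for the length of a tuple, we have $|y|=|z_i|+|u_i|+|v_i|=p$ and $|u_i|,|v_i|\le r<p$.

Integrate $u_1$ in the first and third factors, and $v_2$ in the second and fourth. Both results are functions of $(z_1,z_2,u_2,v_1,w,y)$. By Cauchy–Schwarz, the integral is bounded in absolute value by
$$\big\|f\star_{|u_1|}^{|z_1|}f\big\|\ \big\|f\star_{|v_2|}^{|z_2|}f\big\|.$$
If $|z_i|=0$, then $|u_i|+|v_i|=p$ forces $1\le|u_i|,|v_i|<p$. So in every case (5.1) shows that each factor is $O(\varepsilon)$. This proves (i).

**Step 4: the squares.** Let $e_1,\dots,e_\nu$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_\nu$. Then
$$e_i(x)=\frac{p!}{\theta\lambda_i}\int f(x,y)e_i(y)\,dy .$$
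This formula shows that $e_i\in\mathcal K_p$ and that $e_i(x)^2\lesssim\int f(x,y)^2dy$. It also gives
$$\|e_i\otimes_re_i\|\lesssim\|f\otimes_rf\|\lesssim\varepsilon\qquad(1\le r<p).$$
In particular $e_i\in L^4$ and $\Lambda_t(e_i)\lesssim\Lambda_t(f)$ for $1\le t\le p$.

Put $Y_i=J_p(e_i)/\sqrt{p!}$, so that $\mathbb EY_i^2=1$. Lemma 4.1 gives $\mathcal L(Y_i)\lesssim\varepsilon^2$ and $\|\pi_k(Y_i^2)\|_2\lesssim\varepsilon$ for $0<k<d$. It also shows that the kernel of $\pi_d(\sum_iY_i^2)$ is within $O(\varepsilon)$ of $S(\sum_ie_i\otimes e_i)/p!$. By (5.4), $\|\sum_ie_i\otimes e_i-A^2\|\lesssim\varepsilon$. So this kernel is within $O(\varepsilon)$ of $f$, which proves (ii). ∎

**Proposition 5.3.** For every value of $\varepsilon$,
$$|\mathbb EW^3-8\nu|+\mathbb ER^2+\Theta\lesssim\varepsilon^2 .$$

*Proof.* By (2.5), $\mathbb ER^2\lesssim\varepsilon^2$. If $\varepsilon>\varepsilon_0$, the claim follows from $|\mathbb EW^3-8\nu|\lesssim\|R\|_2$ and $\Theta\le\sum_a\mathbb E(\xi_a^2+\xi_a^4)\lesssim1+\varepsilon^2$.

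Let $\varepsilon\le\varepsilon_0$. By Theorem 5.2, only $\Theta$ remains to be bounded. Put
$$Y=(Y_1,\dots,Y_\nu),\qquad U=W+\nu-|Y|^2,\qquad M=|\tau(W)|+|U|+|R|.$$
Then $|Y|^2\le M$ and $\sum_a\mathbb E'\xi_a^2\le2dM$. Moreover,
$$\xi_a=2Y\cdot\nabla_aY+\eta_a,\qquad\eta_a=|\nabla_aY|^2+\nabla_aU .$$
Since $\pi_kU=0$ for $k>d$, we have $\sum_a\mathbb E(\nabla_aU)^2\le2d\,\mathbb EU^2$. Hence $\sum_a\mathbb E\eta_a^2\lesssim\varepsilon^2$.

Let $q_a=\xi_a^4/(M+\xi_a^2)$. We claim that
$$q_a\le\xi_a^4+4\eta_a^2+256|\nabla_aY|^4 .$$
This is clear if $M\ge1$ or $|\xi_a|\le2|\eta_a|$. Otherwise $|\xi_a|\le4|Y||\nabla_aY|$, so $q_a\le256M|\nabla_aY|^4$ with $M<1$. The claim gives $\sum_a\mathbb Eq_a\lesssim\varepsilon^2$.

On $\{M\le2|\tau(W)|\}$, the $a$-th integrand of $\Theta$ is at most $2\xi_a^4/(M+|\xi_a|)\le2(\xi_a^4+q_a)$.

On the complement, $M\le2(|U|+|R|)$. By the arithmetic-geometric mean inequality, the integrand is at most
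$$|\xi_a|^3\le q_a+\xi_a^4+M\xi_a^2 .$$
On this event, $M\sum_a\mathbb E'\xi_a^2\le2dM^2\lesssim U^2+R^2$. Summing over $a$ and taking expectations gives $\Theta\lesssim\varepsilon^2$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** Combine (3.2), Proposition 5.3 and (4.5).

**Theorem 1(b).** The classical identity [NP2, §5.2]
$$(2d)!\,\|S(f\otimes_0f)\|^2=d!^2\sum_{r=0}^d\binom dr^2\|f\otimes_rf\|^2$$
has right side at least $2$. By (4.1) and (4.3), $\|\pi_{2d}V\|_2^2\ge2-C\rho^2$. Since $\mathbb EV^2=\Delta+2$, (2.5) gives
$$\frac\Delta3+\frac{\mathcal L(W)}{12d}\le\mathbb EV^2-\|\pi_{2d}V\|_2^2\le\Delta+C\rho^2 .$$
Thus $\mathbb ER^2+\mathcal L(W)\lesssim|\Delta|+\rho^2$, as in [DP1]. Here $\tau=1$, so $\Theta\le\mathcal L(W)$. Apply (3.2).

**Theorem 1(c).** In both cases we have shown that $\mathbb ER^2+\Theta\lesssim\mathcal M$. Let $B=F-W$ and $B^+=\sum_{k\ge2d}\pi_kF$. If $\|h''\|_\infty\le1$, then
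$$\mathbb Eh(F)-\mathbb Eh(W)=\mathbb E[(B-B^+)h'(W)]+\mathbb E[B^+(h'(W)-h'(0))]+O(\mathbb EB^2).$$
The second term is $O(\|B^+\|_2)$. By (3.1), the first is $O(|\mathbb E[BW]|+\mathbb EB^2+\mathcal M)$. Finally, $2\,\mathbb E[BW]=\mathbb EF^2-\mathbb EZ^2-\mathbb EB^2$. ∎

**Corollary 2(1).** For $d=2$, (2.5) and Lemma 4.1 give
$$|\Delta|+\mathcal L(W)\lesssim\|f-f\otimes_1f\|^2+\Lambda_1(f)+\Lambda_2(f). \tag{6.1}$$
If $f(x,y)=c_{ab}xy$ on $\Omega_a\times\Omega_b$, the right side is at most $m_4^2\mathcal Q(c)$.

**Corollary 2(2).** Mollifying a $1$-Lipschitz function at scale $\delta$ gives $d_1\lesssim\delta+\zeta_2/\delta$. Optimize in $\delta$.

**Corollary 2(3).** We use Zheng's approximation theorem ([Z, Theorems 1.7–1.8]; see also [MZ]). It says that $F$ is an $L^4$-limit of order-$d$ integrals $F_j$ of step kernels on finitely many cells of finite measure, with $\mathcal J_4(F_j)\to\mathcal J_4(F)$.

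After rescaling, we may therefore assume that $F=P(N_1,\dots,N_r)$. Here the $N_i$ are independent Poisson variables with means $\alpha_i$, and $P$ is a linear combination of products of Charlier polynomials of total degree $d$.

Replace $N_i$ by $B_i=\sum_{a\le n}\chi_{ia}$, where the $\chi_{ia}$ are independent Bernoulli$(\alpha_i/n)$ variables. Replace the Charlier generating function $(1+z)^{N_i}e^{-\alpha_iz}$ by
$$\prod_{a\le n}\big(1+z(\chi_{ia}-\alpha_i/n)\big)=(1+z-z\alpha_i/n)^{B_i}(1-z\alpha_i/n)^{n-B_i}.$$
This produces $W_n=P_n(B_1,\dots,B_r)\in\mathcal C_d$, where $\deg P_n\le d$ and $P_n\to P$ coefficientwise. So $W_n\to F$ in law, with all moments.

Resampling $\chi_{ia}$ changes it with probability $2(\alpha_i/n)(1-\alpha_i/n)$, so $\mathcal L(W_n)\to2\mathcal J_4(F)$. Rescale $W_n$ to variance $2\nu$, apply Theorem 1(a), and let $n\to\infty$. ∎

## 7. Wiener chaos: proof of Theorem 3

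Let $\Gamma$ be the squared norm of the Gaussian Malliavin derivative of $F$, and put $R=\Gamma/d-\tau(F)$. Write $R=\sum_{0<j<2d}R_j$ for its chaos decomposition. We use hypercontractivity, the chain rule, and the absolute continuity of the law of $F$; see [NP2].

The identities (2.4) and (2.5) hold with $\mathcal L=0$. So $\varepsilon^2:=\Delta\ge0$, and $\|R_j\|_q\lesssim_q\varepsilon$ for every finite $q$. Integration by parts gives
$$\mathbb E[F\varphi(F)]=\mathbb E[(\tau(F)+R)\varphi'(F)], \tag{7.1}$$
$$\mathbb E\big[R_j\big((\mathcal A_0+j/d)u(F)+Ru''(F)\big)\big]=0, \tag{7.2}$$
whenever $\varphi$ and $u'$ are locally Lipschitz with derivatives of polynomial growth.

We also have
$$2|\mathbb E[RF]|=|\mathbb EF^3-8\nu|\lesssim\Delta. \tag{7.3}$$
To see this, realize $F$ by a kernel on $[0,1]^d$. Average the kernel over a grid of mesh $1/n$, delete the diagonal cells, and rescale. The resulting Gaussian multilinear forms converge to $F$ in $L^4$. They have $b_4=3^d$, and $\rho\to0$ by absolute continuity of the integral. So Theorem 1(a) gives (7.3).

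Since $\Delta=(\kappa_4-48\nu)-12(\kappa_3-8\nu)$, the last equivalence in Theorem 3(a) follows.

### 7.1 Smooth distances and lower bounds

Let $|h''|\le\omega=(1+|x|)^3$. By Lemma 3.2(i), (2.4) and (7.1),
$$\mathbb Eh(F)-\mathbb Eh(Z_\nu)=-\mathbb E[Rg(F)]+O\big(\mathbb E[R^2\omega(F)]\big).$$
By Lemma 3.2(ii) and (7.2),
$$|\mathbb E[R_jg(F)]|\lesssim|\mathbb E[R_jF]|+\mathbb E\big[|R_jR|\,\omega(F)\big].$$
Hölder's inequality and (7.3) now give
$$|\mathbb Eh(F)-\mathbb Eh(Z_\nu)|\lesssim\Delta. \tag{7.4}$$
In particular $\zeta_2(F,Z_\nu)\lesssim\Delta$.

Let $P(x)=x^4-12x^3$, so that $\Delta=\mathbb EP(F)-\mathbb EP(Z_\nu)$. Fix a smooth cutoff $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $K\ge1$ put $P_K=P\,\chi(\cdot/K)$. Then $|(P-P_K)''|\lesssim\omega/K$, so (7.4) gives
$$\Delta\le|\mathbb EP_K(F)-\mathbb EP_K(Z_\nu)|+C\Delta/K .$$
Fix $K\ge2C$ and absorb the last term. Since $P_K$ is now a fixed smooth function of compact support,
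$$\Delta\lesssim\min\big(d_2(F,Z_\nu),\,d_K(F,Z_\nu)\big).$$
This proves (a) and the lower bounds in (b).

### 7.2 Total variation

We may assume $0<\varepsilon<1$. Work in the variable $y=x+\nu$, and put $X=F+\nu$. Fix
$$0<\vartheta<1,\qquad0<\gamma\le2,\qquad\gamma<k<\nu/2,$$
and set $t=\varepsilon^\vartheta$. We shall prove
$$d_{TV}(F,Z_\nu)\lesssim t^k+\varepsilon^2t^{\gamma-2}. \tag{7.5}$$
The event $\mathcal B=\{\sum_j|R_j|>t\}$ has probability $O_q(\varepsilon^q)$ for every $q$. By Cauchy–Schwarz, its contributions below are negligible.

**Small values of $X$.** Apply (7.1) to $\phi(y)=(t+y_+)^{-k}$. Outside $\mathcal B$ we have $2X+R\le2(t+X)$, so
$$\nu\,\mathbb E\phi(X)\le\mathbb E[X\phi(X)]+2k\,\mathbb E\phi(X)+O(1).$$
With $\delta=\nu/2-k$, we have $y\phi(y)\le\delta\phi(y)+\delta^{-k}|y|$. Therefore
$$\mathbb E(t+X_+)^{-k}\lesssim1,\qquad\mathbb P(X\le t)\lesssim t^k. \tag{7.6}$$

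**An integral operator.** Let $\mathsf p$ be the density of $Z_\nu+\nu$. For a function $\psi$ on $(0,\infty)$, put $\bar\psi=\int\psi\,\mathsf p$. Define $\mathcal T\psi$ by $\mathcal T\psi(1)=0$ and
$$(\mathcal T\psi)'(y)=\frac1{2y\,\mathsf p(y)}\int_0^y(\psi-\bar\psi)\,\mathsf p=-\frac1{2y\,\mathsf p(y)}\int_y^\infty(\psi-\bar\psi)\,\mathsf p .$$
Then $\mathcal A_0\mathcal T\psi=\psi-\bar\psi$. Suppose $|\psi|\le y^{-m}+y$ with $0\le m<\nu/2$. The two integrals and the equation give
$$|(\mathcal T\psi)'|\lesssim1+y^{-m},\qquad|(\mathcal T\psi)''|\lesssim1+y^{-m-1}. \tag{7.7}$$

**First Stein equation.** Let $h$ be continuous with $|h|\le1$. Put $\varphi(y)=(\mathcal Th)'(\max(y,t))$ and $g=\varphi'$. Then $|\varphi|\lesssim1$ and $|g|\lesssim(1+1/y)\mathbf 1_{y>t}$.

The equation $2yg+(\nu-y)\varphi=h-\bar h$ is exact for $y>t$, and has error $O(1+|y|)$ for $y\le t$. Since $X_-\le|R|$, (7.1) and (7.6) give
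$$\mathbb Eh(X)-\bar h=-\sum_j\mathbb E[R_jg(X)]+O(t^k). \tag{7.8}$$

**Second Stein equation.** Put $m=(\gamma-1)_+$ and $M=t^{m-1}$. Then $|g|\lesssim M(y^{-m}+y)$. Let $u_i=\mathcal T^ig$ for $i=1,2,3$.

By (7.7), $|u_1|\lesssim M(1+y)$ if $m<1$. If $m=1$, then $\nu>4$ and $|u_1|\lesssim M(y^{-1/2}+y)$. In both cases $|u_2|\lesssim M(1+y)$, and hence $|u_3'|\lesssim M$.

Let $s=j/d$, and let $u_4$ be given by Lemma 3.2(ii) with data $u_3$. By telescoping, $u=u_1-su_2+s^2u_3-s^3u_4$ satisfies, for $y>t$,
$$(\mathcal A_0+s)u=g+c_0+c_1x,\qquad|c_1|\lesssim M\le t^{\gamma-2},$$
$$|u''|\lesssim M(1+y^{-m-1})\le t^{\gamma-2}(1+y^{-\gamma}).$$
Moreover, $|u'(t)|+t|u''(t+)|+|g(t+)|+|c_1|\lesssim1/t$.

Replace $u$ on $y\le t$ by its tangent line at $t$. The error in the equation there is affine, and its slope and its value at $t$ are $O(1/t)$. So (7.2) yields
$$|\mathbb E[R_jg(X)]|\lesssim t^{\gamma-2}\Big(|\mathbb E[R_jF]|+\mathbb E\big[|R_jR|(1+X^{-\gamma})\mathbf 1_{X>t}\big]\Big)+\frac1t\,\mathbb E\big[|R_j|(1+|X|)\mathbf 1_{X\le t}\big].$$
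The large parenthesis is $O(\varepsilon^2)$, by (7.3), Hölder's inequality and (7.6), because $\gamma<k$. The last term is $O(t^k)$, because $|R_j|\le t$ and $X\ge-t$ outside $\mathcal B$. With (7.8), this proves (7.5).

If $\nu>4$, take $\gamma=2$, $k\in(2,\nu/2)$ and $\vartheta=2/k$. Then $d_{TV}\lesssim\varepsilon^2=\Delta$, which proves (b).

If $\nu\le4$, (7.5) gives $d_{TV}\lesssim t^\gamma=\Delta^{\vartheta\gamma/2}$. Taking $\vartheta$ close to $1$ and $\gamma$ close to $\nu/2$ proves the upper bound in (c). Its sharpness is shown next. ∎

## 8. Sharpness

**The exponent $\nu/4$.** Let $\nu$ be an integer, and let $G_0,\dots,G_\nu$ be independent standard normal variables. For small $\delta>0$ put
$$F=\sqrt{1-\delta^2/\nu}\,\sum_{i=1}^\nu(G_i^2-1)-\delta(G_0^2-1).$$
Then $\mathbb EF^2=2\nu$. For a sum $\sum_i\lambda_i(G_i^2-1)$ of this variance, $\Delta=48\sum_i\lambda_i^2(\lambda_i-1)^2$. Here this is of order $\delta^2$.

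On the event $\{\sum_{i\ge1}G_i^2\le\delta,\ G_0^2>3\}$ we have $F<-\nu$, whereas $Z_\nu>-\nu$ almost surely. Hence $d_{TV}\ge d_K\gtrsim\delta^{\nu/2}\asymp\Delta^{\nu/4}$.

**The exponents in Theorem 1 and Corollary 2(2).** Let the $X_a$ be independent random signs, and let
$$W=(n(n-1))^{-1/2}\sum_{a\ne b}X_aX_b .$$
Here $\nu=1$, and (6.1) gives $\mathcal M\lesssim1/n$.

The atoms of $W$ in $[1,2]$ are spaced at distance of order $n^{-1/2}$. In each gap place a nonnegative smooth bump of height of order $1/n$, with its first two derivatives bounded by $1$. The resulting test function vanishes at $W$, and has expectation of order $1/n$ at $Z_1$. Thus $d_2(W,Z_1)\gtrsim1/n$. Bumps of height of order $n^{-1/2}$ give $d_1(W,Z_1)\gtrsim n^{-1/2}$.

So Theorem 1(a) and Corollary 2(2) give the exact orders in this example, whereas (1.1) and (1.2) give only $d_2\lesssim n^{-1/2}$. The same argument for $n^{-1/2}\sum_aX_a$ shows that Theorem 1(b) is sharp.

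## References

[ACP] E. Azmoodeh, S. Campese, G. Poly, Fourth moment theorems for Markov diffusion generators, *J. Funct. Anal.* 266 (2014).

[AEK] E. Azmoodeh, P. Eichelsbacher, L. Knichel, Optimal Gamma approximation on Wiener space, *ALEA* 17 (2020), 101–132.

[BBNP] H. Biermé, A. Bonami, I. Nourdin, G. Peccati, Optimal Berry–Esseen rates on the Wiener space: the barrier of third and fourth cumulants, *ALEA* 9 (2012), 473–500.

[BS] A. Borodin, P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed., Birkhäuser, 2002.

[DH] L. Decreusefond, H. Halconruy, Malliavin and Dirichlet structures for independent random variables, *Stochastic Process. Appl.* 129 (2019).

[D1] C. Döbler, The Berry–Esseen bound in de Jong's CLT, arXiv:2307.03189.

[D2] C. Döbler, On the Malliavin calculus on product spaces and an infinite de Jong theorem, arXiv:2609.15725.

[DP1] C. Döbler, G. Peccati, Quantitative de Jong theorems in any dimension, *Electron. J. Probab.* 22 (2017).

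[DP2] C. Döbler, G. Peccati, The Gamma Stein equation and noncentral de Jong theorems, *Bernoulli* 24 (2018).

[DP3] C. Döbler, G. Peccati, The fourth moment theorem on the Poisson space, *Ann. Probab.* 46 (2018).

[FK] X. Fang, Y. Koike, New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems, *Ann. Appl. Probab.* 32 (2022).

[GPR] R. Gaunt, A. Pickett, G. Reinert, Chi-square approximation by Stein's method with application to Pearson's statistic, *Ann. Appl. Probab.* 27 (2017).

[Le] M. Ledoux, Chaos of a Markov operator and the fourth moment condition, *Ann. Probab.* 40 (2012).

[MPS] P. Mansanarez, G. Poly, Y. Swan, Edgeworth expansion on Wiener chaos, arXiv:2510.14002.

[MZ] D. Milesis, G. Zheng, Gamma approximation and Poisson–Gaussian invariance principle on Poisson chaos, arXiv:2609.02136.

[NP1] I. Nourdin, G. Peccati, Noncentral convergence of multiple integrals, *Ann. Probab.* 37 (2009).

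[NP2] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.

[NP3] I. Nourdin, G. Peccati, The optimal fourth moment theorem, *Proc. Amer. Math. Soc.* 143 (2015).

[Z] G. Zheng, A Kolmogorov fourth-moment bound on Poisson chaos via a martingale core, arXiv:2607.28742.
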